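\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{algor}[propo]{Algorithm}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}

\title{The number of $(n_k)$ configurations of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a method for counting sparse arrangements of points and lines by means of the Szemer\'edi--Trotter theorem.
We use it to prove that for every fixed $k\ge 11$ there are $n^{n+o(n)}$ combinatorial types of geometric $(n_k)$ configurations. The exponent is independent of $k$ and is the same over $\QQ$, $\RR$ and $\CC$.
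Over finite fields it is larger, so almost no configuration over a finite field lifts to characteristic zero.
\end{abstract}

\maketitle

\section{Counting arrangements}

The usual way to bound the number of combinatorial types of arrangements is to treat the coordinates as variables and to count zero patterns or sign patterns of polynomials \cite{Al,GP,RBG}. For $n$ points and $n$ lines this gives at most $n^{4n+o(n)}$ labelled incidence structures. The argument is the same over every field, and it makes no use of the fact that an arrangement with many incidences is very special. We need it in the following adaptive form, whose proof is that of \cite{RBG}.

\begin{lemma}\label{tree}
A deterministic procedure examines an input $z\in\CC^m$ by asking at most $q$ questions ``is $f(z)=0$?'', where each $f$ is a polynomial of degree at most $\delta$ that may depend on the previous answers. Then at most $\binom{q\delta+m}{m}$ sequences of answers occur.
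\end{lemma}

\begin{proof}
For each sequence $\sigma$ choose an input $z_\sigma$ producing it, and let $f_\sigma$ be the product of the polynomials that were found not to vanish. Two sequences first differ at a common question; write $\sigma<\sigma'$ if $\sigma$ has the answer ``yes'' there. This is a linear order, $f_\sigma(z_\sigma)\ne0$, and $f_{\sigma'}(z_\sigma)=0$ for $\sigma<\sigma'$. So the $f_\sigma$ are linearly independent polynomials of degree at most $q\delta$.
\end{proof}

To do better we bring in the theorem of Szemer\'edi and Trotter \cite{SzT}, proved over $\CC$ in \cite{To,Za}: the number of incidences between a set $A$ of points and a set $B$ of lines in $\CC\PP^2$ is
\begin{equation}\label{ST}
O\big(|A|^{2/3}|B|^{2/3}+|A|+|B|\big).
\end{equation}
This says nothing about an arrangement $X$ with only $O(n)$ incidences. However, a small sample of $X$ generates a much larger arrangement $\Omega$, and we will attach weights $\omega(v)$ to $\Omega$ such that $X$ behaves like a random subset containing $v$ with probability $1/\omega(v)$. Applying \eqref{ST} to $\Omega$ then leads to the exact exponent for the number of $(n_k)$ configurations with $k\ge11$ (Theorem \ref{main}).

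Throughout, $k\ge3$ is fixed and $n$ is large. We write $f\lesssim g$ if $f\le(\log n)^Cg$ with $C$ depending only on $k$. We put $x_+=\max(x,0)$, $\bar x=\min(x,1)$, and
\[ \eta=(\log n)^{-2k-2},\qquad \rho=(\log n)^{-2k-4},\qquad D=2\rho^{-k}(\log n)^2. \]
Points and lines are called \emph{elements}, and incident elements are \emph{neighbours}. All definitions and statements in this section are also meant with points and lines exchanged.

\begin{lemma}\label{sample}
Let $|Q|\le n$, and consider at most $n$ families, each consisting of at least $D$ pairwise disjoint (possibly empty) subsets of $Q$ of size at most $k$. Then some $S\subseteq Q$ with $|S|\le2\rho n$ contains at least a fraction $\rho^k/2$ of the members of each family.
\end{lemma}

\begin{proof}
Put each element into $S$ independently with probability $\rho$. By Chernoff's inequality, each of the at most $n+1$ requirements fails with probability at most $\exp(-(\log n)^2/4)$.
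\end{proof}

Let $X$ be a set of $n$ points and $n$ lines in $\CC\PP^2$. A point of $X$ is \emph{rich} if it lies on at least $D$ lines of the plane that contain three or more points of $X$.

Let $\Omega$ be a set of at most $n^8$ elements, each having a \emph{weight} $\omega(v)\in\{1,2,4,\dots\}$ of size at most $n^8$. A \emph{type} is a sequence
\[ \tau=(T_0;T_1,\lambda_1;\dots;T_j,\lambda_j),\qquad 0\le j\le k, \]
of powers of two between $1$ and $n^8$. There are $O((\log n)^{2k+1})$ types. Given $\tau$, let $A_i$ be the set of points of $\Omega$ of weight $T_i$. Let $B_\tau$ be the set of lines $\ell\in\Omega$ of weight $T_0$ that contain distinct points $p_1\in A_1,\dots,p_j\in A_j$ and satisfy
\[ \lambda_i\le|\ell\cap A_i|<2\lambda_i\qquad(1\le i\le j). \]
For a set $Q$ of points and $0\le i\le j$, let $B_\tau^i(Q)$ be the set of lines of $B_\tau$ that contain distinct points $p_1\in Q\cap A_1,\dots,p_i\in Q\cap A_i$. A \emph{test} is a set
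\[ Y=\{p\in A_i: p\text{ lies on at least $d$ lines of }B_\tau^{i-1}(S)\}, \]
where $1\le i\le j$, $d$ is a positive integer, and $S\subseteq\Omega$ is a set of at most $2\rho n$ points. The test is \emph{small} if $T_i\ge2$ and $|Y|\le nT_i/2$.

\begin{algor}{\tt Weights}{\rm ($X$)}\label{weights}\end{algor}
\vspace{-6pt}\noindent{\it Enclose the rich elements of $X$ and record how thinly they are spread}.

{\bf Input:} a set $X$ of $n$ points and $n$ lines in $\CC\PP^2$

{\bf Output:} sets $\Omega_0\subseteq\Omega_2\subseteq\Omega$ and weights $\omega$ on $\Omega$
\begin{enumerate}
\item[\bf 1.] By Lemma \ref{sample}, choose $\Omega_0\subseteq X$ with $|\Omega_0|\le4\rho n$ such that every rich point lies on two lines spanned by points of $\Omega_0$, and dually.
\item[\bf 2.] For $i=0,1,2$, obtain $\Omega_{i+1}$ from $\Omega_i$ by adding all lines through two of its points and all intersections of two of its lines. Put $\Omega=\Omega_3$, so $|\Omega|\le n^8$.
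\item[\bf 3.] Give each element of $\Omega$ the weight $2^{\lceil7\log_2n\rceil}$.
\item[\bf 4.] As long as some small test $Y$ for the current weights contains at least $\eta n$ elements of $X$, halve the weights of all elements of $Y$.
\end{enumerate}

We number the elements of $\Omega_0$ and name each element of $\Omega$ by the first shortest iterated cross product of them that yields it. The \emph{outline} of $X$ consists of these names, the incidences between the named elements, and their weights.

\begin{lemma}\label{outline}
Algorithm \ref{weights} terminates, and its output has the following properties.
\begin{enumerate}
\item Every rich element of $X$ is in $\Omega_2$.
\item For each $T$, the number of elements of weight $T$ is $\lesssim nT$.
\item As $X$ varies, only $n^{o(n)}$ outlines occur.
\end{enumerate}
\end{lemma}

\begin{proof}
Step 1 ensures (1). Each halving decreases $\sum_{v\in X\cap\Omega}\log_2\omega(v)$ by at least $\eta n$, so there are $O(\eta^{-1}\log n)$ halvings. Step 3 and each halving give the weight $T$ to at most $nT$ elements. This proves (2).

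The names and incidences are determined by the vanishing of $n^{O(1)}$ polynomials of bounded degree in the $O(\rho n)$ coordinates of $\Omega_0$. By Lemma \ref{tree} there are $n^{O(\rho n)}$ possibilities for them. At each halving there are $n^{O(\rho n)}$ tests to choose from. Since $\rho\eta^{-1}\log n=o(1)$, we get (3).
\end{proof}

\begin{propo}\label{key}
Let $k\ge6$. There is a set $E\subseteq X$ with $|E|=O(n/\log n)$ and with the following property. Let $0\le j\le k$, let $T_i=n^{c_i}$, $0\le i\le j$, be weights, and let $M$ be the number of lines of $\Omega$ of weight $T_0$ that contain distinct points $p_1,\dots,p_j\in(X\cap\Omega)\setminus E$ of weights $T_1,\dots,T_j$.
\begin{enumerate}
\item If $c_0\le1$ or $j\ge3$, then $M\lesssim n^{1+\gamma}$, where
\[ \gamma=\bar c_0-\frac1k\sum_{i=1}^j(\bar c_i+\bar c_0-1)_+\ \ge0. \]
\item If $j=3$ and $c_1,c_2,c_3\ge1$, then $M\lesssim n$.
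\end{enumerate}
\end{propo}

\begin{proof}
We first construct $E$. Fix a type $\tau$, and let $Q_0$ be the set of points of $X\cap\Omega$. We define $Q_0\supseteq Q_1\supseteq\dots\supseteq Q_j$, losing fewer than $\eta n$ points at each step, such that the numbers $M_i=|B_\tau^i(Q_i)|$ satisfy
\begin{equation}\label{step}
M_i\lesssim n+M_{i-1}\min(1,\lambda_i/T_i).
\end{equation}
If $T_i\le\lambda_i$, take $Q_i=Q_{i-1}$. Otherwise $T_i\ge2$, and we put
\[ d=\Big\lceil(\log n)^2+\frac{4\lambda_iM_{i-1}}{nT_i}\Big\rceil. \]
Call $p\in Q_{i-1}\cap A_i$ heavy if it lies on at least $2\rho^{-k}d$ lines of $B_\tau^{i-1}(Q_{i-1}\setminus\{p\})$. The sets $\{p_1,\dots,p_{i-1}\}$ belonging to these lines are pairwise disjoint, because the lines meet only in $p$. By Lemma \ref{sample} there is an $S\subseteq Q_{i-1}$ such that all heavy points lie in the test $Y$ given by $\tau,i,d,S$. Each of the at most $M_{i-1}$ lines of $B_\tau^{i-1}(S)$ contains fewer than $2\lambda_i$ points of $A_i$, so
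\[ |Y|\le2\lambda_iM_{i-1}/d\le nT_i/2. \]
Thus $Y$ is small. Since the algorithm has stopped, there are fewer than $\eta n$ heavy points. Remove them to obtain $Q_i$. Counting the lines of $B_\tau^i(Q_i)$ by their point $p_i$ gives $M_i\le2\rho^{-k}dn$, which proves \eqref{step}.

Let $E$ consist of all elements removed for some type, in this argument or in its dual. Then $|E|=O(n/\log n)$. If $Q=Q_0\setminus E$, then for every type
\begin{equation}\label{poisson}
|B_\tau^j(Q)|\lesssim n+|B_\tau|\prod_{i=1}^j\min(1,\lambda_i/T_i).
\end{equation}

Now let $T_0,\dots,T_j$ be given, without loss of generality with $c_1\le\dots\le c_j$. The number $M$ is the sum of $|B_\tau^j(Q)|$ over $\lesssim1$ choices of $\lambda_1,\dots,\lambda_j$, so we may fix $\tau$. We may also assume $|B_\tau|\ge n$. By Lemma \ref{outline} we have $|A_i|\lesssim n^{1+c_i}$ and $|B_\tau|\lesssim n^{1+c_0}$. Moreover $|B_\tau|\le|A_1||A_2|$ if $j\ge2$. Hence $n^{1+b}\le|B_\tau|\lesssim n^{1+b}$ for some $b$ with
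\[ 0\le b\le c_0,\qquad\text{and}\qquad b\le1+c_1+c_2\quad\text{if }j\ge2. \]
There are at least $\lambda_i|B_\tau|$ incidences between $A_i$ and $B_\tau$, so \eqref{ST} yields
\[ \lambda_i/T_i\lesssim n^{-(c_i+b-1)/3}+n^{-b}+n^{-c_i}. \]
With \eqref{poisson} we obtain $|B_\tau^j(Q)|\lesssim n+n^{1+\beta}$, where
\[ \beta=b-\sum_{i=1}^j\pi_i,\qquad\pi_i=\min\big(\tfrac13(c_i+b-1)_+,\ b,\ c_i\big). \]
It remains to show that $\beta\le\gamma$ in (1) and that $\beta\le0$ in (2).

Suppose $b\le1$. Then $(\bar c_i+b-1)_+\le\min(b,c_i)$, and so $\pi_i\ge\frac13(\bar c_i+b-1)_+$. In (2) this gives $\beta\le0$. The function
\[ \varphi(t)=t-\frac1k\sum_{i=1}^j(\bar c_i+t-1)_+ \]
is non-decreasing because $j\le k$. Thus $\beta\le\varphi(b)\le\varphi(\bar c_0)=\gamma$.

Suppose $b=1+y>1$. Then $\bar c_0=1$, $j\ge3$, and $y\le c_1+c_2$. If some $\pi_i$ equals $b$, then $\beta\le0$ and we are done. Otherwise $\pi_i=(c_i+y)/3$ for $i\ge2$, since $y\le2c_i$, and
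\[ \pi_1=\min\big(\tfrac13(c_1+y),\,c_1\big)\ge\tfrac13(2c_1-c_2+y). \]
Therefore
\[ \beta\le1-\tfrac13(2c_1+c_3+\dots+c_j). \]
In (2) this is at most $0$. As $c_3\ge c_2$ and $k\ge6$, it is always at most $1-\frac16\sum_{i=1}^jc_i\le\gamma$.
\end{proof}

\begin{remar}
\begin{enumerate}
\item The idea of letting a small sample determine a set that contains the rest comes from the container method \cite{KW,BMS,SaT}. Balogh and Solymosi \cite{BS} applied that method to collinear triples in a fixed grid. Here no ambient set is given in advance.
\item The bound \eqref{ST} is the only place where we use characteristic zero. Theorem \ref{finite} below shows that some such input is necessary.
\end{enumerate}
\end{remar}

\section{Geometric $(n_k)$ configurations}

An \emph{$(n_k)$ configuration} over a field $K$ is a set of $n$ points and $n$ lines in $K\PP^2$ in which every element has exactly $k$ neighbours. The \emph{geometric} configurations are those over $\RR$. A \emph{flag} is an incident pair. A configuration is \emph{connected} if the bipartite graph formed by its flags is connected. We write $g_k(n,K)$ for the number of $(n_k)$ configurations over $K$ up to isomorphism of incidence structures.

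Existence and enumeration are the two basic problems of the subject \cite{Gr}. The results closest to ours are the following.
\begin{enumerate}
\item[\cite{Cu}, \cite{Lu}] We have $g_4(n,\RR)>0$ exactly for $n\ge18$, $n\ne19$. The last cases were $22$ and $26$, due to Cuntz, and $23$, due to Lu and independently to Strinz.
\item[\cite{BP}] We have $g_4(18,\RR)=2$.
\item[\cite{BGP}] For every $k$, connected geometric $(n_k)$ configurations exist for all large $n$.
\item[\cite{RBG}] The count of zero patterns implies $g_k(n,K)\le n^{2n+o(n)}$ for every field $K$.
\end{enumerate}
For $k\ge5$ the $kn$ flags impose many more conditions than there are coordinates, and the excess grows with $k$. Nevertheless the growth rate of $g_k$ eventually stops depending on $k$.

\begin{theor}\label{main}
Let $k$ be fixed and $\theta_k=\max\big(1,\frac{12}{k+1}\big)$.
\begin{enumerate}
\item If $k\ge7$, then $g_k(n,\CC)\le n^{\theta_kn+o(n)}$.
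\item If $k\ge3$, then there are at least $n^{n-o(n)}$ non-isomorphic connected $(n_k)$ configurations over $\QQ$.
\end{enumerate}
In particular, for $k\ge11$ and every field $K$ of characteristic zero,
\[ g_k(n,K)=n^{n+o(n)}. \]
\end{theor}

The last statement follows from (1) and (2) because every finitely generated field of characteristic zero embeds into $\CC$.

\subsection{The upper bound}\label{upper}

Let $k\ge7$ and $\theta=\theta_k$. It suffices to count connected configurations. Indeed, if for all $m$ there are at most $C^mm^{(\theta+\varepsilon)m}$ connected $(m_k)$ configurations, then summing over the partitions of $n$ gives $g_k(n,\CC)\le(2C)^nn^{(\theta+\varepsilon)n}$.

So let $X$ be a connected $(n_k)$ configuration over $\CC$. After a rational projectivity, all coordinates of all its elements are non-zero. Apply Algorithm \ref{weights} and Proposition \ref{key}, and split $X\setminus E$ into three parts:
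\begin{align*}
U_1&=\{v\in X\setminus E: v\in\Omega_2,\ \omega(v)\le n\},\\
U_2&=\{v\in X\setminus(E\cup U_1): v\text{ has at least three neighbours in }U_1\},\\
W&=X\setminus(E\cup U_1\cup U_2).
\end{align*}
Notice that $U=U_1\cup U_2$ is contained in $\Omega$.

\begin{lemma}\label{few}
The number of lines of the plane containing at least three points of $U_2\cup W$ is $\lesssim n$, and dually.
\end{lemma}

\begin{proof}
At most $Dn$ of these lines contain a point of $X$ that is not rich. Each of the others contains three points of $(X\cap\Omega_2)\setminus E$ of weight greater than $n$, and hence belongs to $\Omega$. Apply Proposition \ref{key}\,(2) and sum over the $\lesssim1$ choices of weights.
\end{proof}

We are going to describe $X$ in rounds, and each element $v$ will contribute a factor $n^{\gamma(v)}$ to the count. We call $\gamma(v)$ its \emph{cost}.

The first four rounds consist of the points of $U_1$, the lines of $U_1$, the points of $U_2$, and the lines of $U_2$. The elements of $W$ are distributed over $R=\lceil\log\log n\rceil$ further rounds. The elements of $E$ belong to no round. A \emph{predecessor} of $v$ is a neighbour in an earlier round. For $v\in U$ put $\bar c(v)=\min(1,\log_n\omega(v))$ and
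\[ \gamma(v)=\bar c(v)-\frac1k\sum_{u\text{ predecessor of }v}\big(\bar c(u)+\bar c(v)-1\big)_+. \]
For $w\in W$ put
\[
\gamma(w)=\begin{cases}
3&\text{if $w$ has no predecessor,}\\
2&\text{if $w$ has exactly one predecessor,}\\
0&\text{if $w$ has at least three predecessors in $U_2\cup W$,}\\
1&\text{otherwise.}
\end{cases}
\]
The elements of $E$ have cost $3$.

\begin{lemma}\label{cost}
The rounds can be chosen such that $\sum_{v\in X}\gamma(v)\le\theta n+o(n)$.
\end{lemma}

\begin{proof}
Let $f$ be the number of flags contained in $W$. Distribute $\bar c(v)$ evenly over the $k$ flags at $v$. Then a flag $\{u,v\}\subseteq U$ contributes $\frac1k\min(\bar c(u)+\bar c(v),1)$ to the total cost of $U$, a flag with one element in $U$ contributes at most $\frac1k$, and the other flags contribute nothing. Hence
\begin{equation}\label{costU}
\sum_{v\in U}\gamma(v)\le n-f/k.
\end{equation}

Assign the elements of $W$ to the $R$ rounds uniformly and independently. Only $o(n)$ of them have a neighbour in $E$. Let $w$ be one of the others. It has $a\le2$ neighbours in $U_1$, say $a'$ neighbours in $U_2$, and $d=k-a-a'$ neighbours in $W$. We claim that its expected cost is at most $\theta d/(2k)+o(1)$.

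If $a'\ge3$, the cost is $0$, so assume $a'\le2$. With probability $1-o(1)$, the element $w$ and its neighbours in $W$ lie in different rounds. Conditioned on this event, the number of predecessors of $w$ in $W$ is uniform on $\{0,\dots,d\}$, so the expected cost is $\sigma/(d+1)$, where
\[ \sigma=6\ \text{ if }a+a'=0,\qquad\sigma\le4\ \text{ if }a+a'=1,\qquad\sigma=3-a'\ \text{ if }a+a'\ge2. \]
We need $2k\sigma/(d(d+1))\le\theta$. In the first case the left side is $12/(k+1)$. In the other cases it is at most one of
\[ \frac8{k-1},\qquad\frac{6k}{(k-1)(k-2)},\qquad\frac{4k}{(k-2)(k-3)},\qquad\frac{2k}{(k-3)(k-4)}. \]
These numbers are at most $7/5$ for $k=7$, at most $8/7$ for $k=8$, and at most $1$ for $k\ge9$. This proves the claim.

Summing over $w$, we find an assignment for which $W$ has total cost at most $\theta f/k+o(n)$. Now add \eqref{costU} and use $f\le kn$ and $|E|=o(n)$.
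\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Choose the rounds as in Lemma \ref{cost}. Let $\Gamma$ be the total cost of $U$, rounded up, and let $s_i$ be the number of elements of $W\cup E$ of cost $i$. There are $n^{O(1)}$ possibilities for $(\Gamma,s_1,s_2,s_3)$. So it is enough to show that each of them arises from at most
\begin{equation}\label{goal}
n^{\Gamma+s_1+2s_2+3s_3+o(n)}
\end{equation}
isomorphism classes. We do this by writing down a description of $X$ in three parts.

\smallskip
\emph{The outline and the set $U$.}
There are $n^{o(n)}$ outlines. Put two elements of $U$ into the same class if they have the same round, the same weight, and the same multiset of weights of predecessors. The number of possible classes is some $J\lesssim1$, and the cost is constant on each class. Proposition \ref{key}\,(1) applies to every class, since $c_0\le1$ in $U_1$ and $j\ge3$ in $U_2$. It shows that, once the outline and the earlier rounds are given, a class of cost $\gamma$ is contained in a known subset of $\Omega$ of size $\lesssim n^{1+\gamma}$. If the class has $h$ elements, the number of choices for it is therefore at most
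\[ n^{(\gamma+o(1))h}\,\frac{n^h}{h!}\le n^{(\gamma+o(1))h}J^he^{n/J}. \]
There are at most $(n+1)^J$ choices for the sizes of the classes. Multiplying, we get at most $n^{\Gamma+o(n)}$ choices for the outline and $(U_1,U_2)$. Through their names, the elements of $U$ are vectors of polynomials of degree at most $8$ in the $o(n)$ coordinates of $\Omega_0$, which we regard as variables.

\smallskip
\emph{The elements of cost $3$.}
List these $s_3$ elements in an arbitrary order, and record for each whether it is a point and whether it is in $E$. This gives $e^{O(n)}$ choices. Represent each of them by a vector $(x,y,1)$ with two new variables.

\smallskip
\emph{The other elements of $W$.}
We add these round by round. At the start of a round we have a numbered list of elements, represented by vectors of polynomials.
\begin{itemize}
\item An element $(x:y:1)$ of cost $2$ with predecessor $u$ is equal to $u\times(1,0,-x)$, because the second coordinate of $u$ is not zero. This needs one new variable. We record the multiset of these predecessors, for which there are $e^{O(n)}$ choices.
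\item An element of cost $1$ is the cross product of two predecessors, and we record the set of these pairs. If there are $h$ of them, this gives at most $(4n^2)^h/h!\le n^he^{4n}$ choices.
\item For the elements of cost $0$, we ask for all triples of points and all triples of lines of $U_2\cup W$ on our list whether their determinant vanishes. The answers give the lines containing three of these points and the points lying on three of these lines. We represent and order them by the first pair that spans them. By Lemma \ref{few} there are at most $M$ of them, for some $M\lesssim n$ independent of $X$. They include the $h$ elements of cost $0$ in this round. We record their positions, for which there are at most $M^h/h!\le(M/n)^he^n$ choices.
\end{itemize}
Since $e^{O(nR)}=n^{o(n)}$, there are at most $n^{\Gamma+s_1+o(n)}$ descriptions altogether.

After the last round we ask for each point and each line whether they are incident. In this way a description defines a procedure as in Lemma \ref{tree}; on inputs for which a recorded position does not exist, we let it stop. It has $m=s_2+2s_3+o(n)$ variables and asks $q\lesssim n^3$ questions. Degrees at most double in each round, so we may take $\delta=O(2^R)\lesssim1$. As $m=O(n)$ and $n^m/m!\le e^n$, the number of sequences of answers is at most
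\[ (q\delta+m)^m/m!\le n^{2m+o(n)}. \]
Thus there are at most
\[ n^{\Gamma+s_1+2s_2+4s_3+o(n)} \]
pairs consisting of a description and a sequence of answers.

Such a pair determines, up to isomorphism, the incidence structure $X$ together with the ordered list of its elements of cost $3$. That order was arbitrary, and two orders can give the same pair only if they differ by an automorphism of $X$. Since $X$ is connected, it has at most $n(k!)^{2n}$ automorphisms. So each isomorphism class accounts for at least $s_3!/(n(k!)^{2n})\ge n^{s_3-o(n)}$ pairs. This proves \eqref{goal}.
\end{proof}

The configurations of \cite{Cu} are projectively rigid. The proof above, together with Theorem \ref{main}\,(2), shows that for $k\ge12$ a typical connected configuration has only $o(n)$ degrees of freedom.

\begin{corol}
Let $k\ge12$ and $\varepsilon>0$. At most $n^{(1-\varepsilon/52+o(1))n}$ connected $(n_k)$ configurations have a complex realization space of dimension at least $\varepsilon n$.
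\end{corol}

\begin{proof}
Choose a realization $X$ whose affine coordinates generate a field of transcendence degree at least $\varepsilon n$ over $\QQ$. Every description of it has at least $\varepsilon n$ variables, so $s_2+s_3\ge\varepsilon n/2-o(n)$. Hence at least $\varepsilon n/2-o(n)$ elements of $W$ have $a+a'\le1$ in the proof of Lemma \ref{cost}. For $k\ge12$, each of them has expected cost at most $d/(2k)-1/26+o(1)$. The total cost can therefore be made at most $(1-\varepsilon/52+o(1))n$, and \eqref{goal} applies.
\end{proof}

\subsection{The lower bound}\label{lower}

Let $k\ge3$. A \emph{partial configuration} $(P,\Lambda)$ is a finite set $P$ of points and a set $\Lambda$ of lines such that every line contains exactly $k$ of the points and every point lies on at most $k$ of the lines. We complete partial configurations by attaching projected $k\times\dots\times k$ grids with one corner deleted. These grids, and gluing after deletion, are standard devices \cite{Gr}.

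\begin{lemma}\label{complete}
Let $K$ be an infinite field and $(P,\Lambda)$ a partial configuration in $K^2$ with $t=|P|-|\Lambda|\ge k$. Then it is contained in an $(n_k)$ configuration over $K$ with $n=|P|+t(k^k-1)$. This configuration can be chosen connected if every component of $(P,\Lambda)$ has a point lying on fewer than $k$ lines.
\end{lemma}

\begin{proof}
Make a list in which a point lying on $k-i$ lines occurs $i$ times in a row. The list has length $kt$. Grouping the positions modulo $t$ splits it into $t$ tuples of $k$ distinct points, which we treat one after the other.

Let $(p_1,\dots,p_k)$ be a tuple. Choose $z_0\in K^2$ lying on no line constructed so far and on no line through two points constructed so far. The vectors $v_i=p_i-z_0$ are pairwise non-parallel. Fix $Z\subseteq K$ with $0\in Z$ and $|Z|=k$. For non-zero $\mu_1,\dots,\mu_k$, add the $k^k-1$ points
\[ z_0+\sum_{i=1}^kz_i\mu_iv_i,\qquad(z_1,\dots,z_k)\in Z^k\setminus\{0\}, \]
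and the $k^k$ lines obtained by letting one $z_i$ run through $K$ and fixing the others in $Z$. The line through $z_0$ in direction $v_i$ contains $p_i$ and $k-1$ new points. Every other new line contains $k$ new points, and every new point lies on $k$ new lines.

For generic $\mu$ there are no further incidences or coincidences. Indeed, an unwanted one between new elements, or between $p_i$ and a new line of direction $v_i$, is the vanishing of a non-zero linear form in $\mu$. Every other unwanted one is a polynomial condition on $\mu$ that fails at $\mu=0$, by the choice of $z_0$. After $t$ steps we have an $(n_k)$ configuration.

For the last statement, choose the splitting into tuples of distinct points so that the result has as few components as possible. By assumption every component contains one of the added grids. If there were two components, we could exchange an entry of a tuple in one of them with an entry of a tuple in the other. A $k$-regular bipartite graph has no bridge, so this would merge the two components.
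\end{proof}

We use Pippenger's theorem \cite{PS}: for each $\varepsilon>0$ there is a $\xi>0$ such that a $k$-uniform hypergraph in which all degrees lie between $(1-\xi)\Delta$ and $(1+\xi)\Delta$, and any two vertices lie in fewer than $\xi\Delta$ edges, has a matching covering all but a fraction $\varepsilon$ of its vertices.

\begin{lemma}\label{match}
Let $\varepsilon>0$, and let $\Hc$ be a $k$-uniform hypergraph on $N\le n$ vertices in which two edges share at most one vertex. Suppose that all degrees are $(1+o(1))\Delta$, where $\Delta\ge n/(\log n)^2$. Then for every $m\le(1-\varepsilon)N/k$ there are at least $n^{m-o(n)}$ matchings with $m$ edges.
\end{lemma}

\begin{proof}
Keep each edge independently with probability $(\log n)^2/\Delta$. With probability at least $1/2$ all degrees are then $(1+o(1))(\log n)^2$, and by Pippenger's theorem some matching with $m$ edges survives. Each such matching survives with probability $((\log n)^2/\Delta)^m$, and the bound follows.
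\end{proof}

For the rest of the paper we fix $0<\varepsilon<1/(4k^k)$ and put
\[ t=\lceil\varepsilon n\rceil,\qquad N=n-t(k^k-1). \]
By Lemma \ref{complete}, a partial configuration with $N$ points and $N-t$ lines extends to an $(n_k)$ configuration. An $(n_k)$ configuration has only $4^n$ subsets. So it suffices to find many non-isomorphic partial configurations and then to let $\varepsilon$ tend to $0$.

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
Let $H=\lfloor N/k\rfloor$ and
\[ G=\{0,\dots,k-1\}\times\{0,\dots,H-1\}. \]
Call a line $y=ax+b$ \emph{full} if $a$ is a positive integer and the line contains $k$ points of $G$. We identify it with these $k$ points. Let $P$ consist of $G$ and $N-kH$ further points $(0,-1),(0,-2),\dots$, which lie on no full line.

Put $\Delta=\lfloor H/\log n\rfloor$. For $1\le i\le k$, let $\Hc_i$ be the hypergraph on $G$ with edges
\[ \{(x,\,(ax+b)\bmod H):0\le x<k\},\qquad(i-1)\Delta<a\le i\Delta,\quad0\le b<H. \]
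It is $\Delta$-regular, and two edges share at most one vertex because $k\Delta<H$. An edge with $b<H-k^2\Delta$ is a full line, so a matching contains at most $k^2\Delta=o(n)$ edges that are not full lines.

Write $N-t=m_1+\dots+m_k$ with summands differing by at most one. Apply Lemma \ref{match} to $\Hc_i$ with $\varepsilon/2$ and $m=m_i+k^2\Delta$. Each matching of this size contains $m_i$ full lines, and each set of $m_i$ edges lies in at most $n^{o(n)}$ such matchings. Hence $\Hc_i$ has at least $n^{m_i-o(n)}$ matchings consisting of $m_i$ full lines. Let $\Fc$ be the family of unions $\Lambda$ of one such matching for each $i$. Every $(P,\Lambda)$ is a partial configuration, and
\[ |\Fc|\ge n^{N-t-o(n)}. \]

Suppose that in some component of $(P,\Lambda)$ all points lie on $k$ lines. Then the first and the second matching both give bijections between the points of this component with $x=0$ and those with $x=1$. So their lines in this component have the same average slope, which is impossible. Thus each $(P,\Lambda)$ has a connected completion over $\QQ$.

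It remains to show that few of the structures $(G,\Lambda)$ are isomorphic. For a permutation $\psi$ of $G$ and $p\in G$, let $d_\psi(p)$ be the number of full lines through $p$ whose image under $\psi$ is a full line. By Hall's theorem, the lines of any $\Lambda\in\Fc$ can be assigned injectively to points lying on them. So $\psi$ maps at most $\prod_p(1+d_\psi(p))$ members of $\Fc$ into $\Fc$. We claim that
\begin{equation}\label{perm}
\sum_\psi\prod_{p\in G}\big(1+d_\psi(p)\big)\le n^{N+o(n)}.
\end{equation}

Given $\psi$, Lemma \ref{sample} provides a set $S\subseteq G$ with $|S|\le2\rho n$ and the following property: whenever $d_\psi(p)\ge D$, at least $\rho^kd_\psi(p)/2$ of the lines counted by $d_\psi(p)$ have all their points other than $p$ in $S$. Record $S$ and $\psi|_S$. For each $p$, also record the first coordinate of $\psi(p)$ and the power of two $d(p)$ with $d(p)\le1+d_\psi(p)<2d(p)$. There are $n^{o(n)}$ possible records.

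Fix a record and a point $p$. Consider the full lines through $p$ whose other points lie in $S$ and are mapped into a full line. There are at most $H$ of them. Let each of them vote for the point of that image line which has the recorded first coordinate. If $d(p)>D+1$, then $\psi(p)$ receives at least $\rho^kd(p)/4$ votes, so there are $\lesssim n/d(p)$ possibilities for $\psi(p)$. For smaller $d(p)$ this bound is trivial. Each record therefore contributes at most $n^{N+o(n)}$ to the sum, which proves \eqref{perm}.

By \eqref{perm} there are at most $n^{N+o(n)}$ isomorphic ordered pairs in $\Fc$. By the Cauchy--Schwarz inequality, the number of isomorphism classes is at least
\[ |\Fc|^2/n^{N+o(n)}\ge n^{N-2t-o(n)}. \]
Since $N-2t=(1-(k^k+1)\varepsilon-o(1))n$ and $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Finite fields}

The $(22_4)$ and $(26_4)$ configurations of \cite{Cu} were found over finite fields and then lifted to characteristic zero. The following result shows how rare such lifts are when $n$ is large.

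\begin{theor}\label{finite}
Let $k\ge3$, and let $\overline\FF$ be the algebraic closure of a finite field $\FF$. Then
\[ g_k(n,\overline\FF)\ge n^{(2-\frac6{k+1}-o(1))n}. \]
In particular, for $k\ge9$ the proportion of these configurations that can be realized in characteristic zero tends to $0$. For $k\ge11$ it is at most $n^{-n/2+o(n)}$.
\end{theor}

\begin{proof}
Let $q$ be a power of $|\FF|$ with $n\le q<|\FF|n$, and fix $k$ disjoint sets of $\lfloor q/k\rfloor$ slopes in $\FF_q$. For $P\subseteq\FF_q^2$, let $\Hc_i$ be the hypergraph on $P$ formed by the lines that have a slope in the $i$-th set and contain exactly $k$ points of $P$.

Put each point into $P$ independently with probability $N/q^2$. For a fixed point $p\in\FF_q^2$, consider the number of lines through $p$ with slope in the $i$-th set that contain exactly $k-1$ points of $P\setminus\{p\}$. It is binomially distributed, and its mean $\Delta$ is independent of $p$ and $i$. The mean has order $n$, because $N/q$ lies between two positive constants. By Chernoff's inequality, all these numbers are $\Delta+O(n^{3/4})$, except with probability $O(e^{-n^{1/3}})$. On the other hand $|P|=N$ has probability at least $1/(q^2+1)$, since $N$ is the most likely size. So for at least $\frac12\binom{q^2}N\ge\frac12n^N$ sets $P$ of size $N$, Lemma \ref{match} applies to all $\Hc_i$. Taking matchings of sizes $m_1,\dots,m_k$ as before, we get at least $n^{2N-t-o(n)}$ partial configurations in $\FF_q^2$ with $N$ points and $N-t$ lines.

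We bound the number of them in one isomorphism class. Order the elements of the class and place them one at a time. An element $v$ with $j(v)$ earlier neighbours can be placed in at most $(2q)^{(2-j(v))_+}$ ways. For a random order, the expectation of $(2-j(v))_+$ is at most $3/(d+1)$ if $v$ has $d$ neighbours. All but at most $kt$ elements have $d=k$. Hence for some order
\[ \sum_v(2-j(v))_+\le\frac{6N}{k+1}+3kt. \]
This leaves at least $n^{(2-\frac6{k+1})N-(3k+1)t-o(n)}$ isomorphism classes. Complete them over $\overline\FF$ by Lemma \ref{complete} and let $\varepsilon\to0$. The remaining statements follow by comparison with Theorem \ref{main}\,(1).
\end{proof}

\begin{remar}
\begin{enumerate}
\item The use of a random order in Lemma \ref{cost} and in the last proof is borrowed from target set selection \cite{ABW}.
\item The formula $g_k(n,\RR)=n^{n+o(n)}$ also holds for $k=3$, since there are only $n^{n+o(n)}$ cubic bipartite graphs on $2n$ vertices up to isomorphism. For $4\le k\le10$ our bounds do not meet, and we do not claim that the exponent is $1$ there.
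\item All our statements concern fixed $k$ and large $n$. They give no new information on the smallest $n$ for which a geometric $(n_k)$ configuration exists.
\end{enumerate}
\end{remar}

\begin{thebibliography}{99}

\bibitem{ABW}
E.~Ackerman, O.~Ben-Zwi, and G.~Wolfovitz, \emph{Combinatorial model and bounds for target set selection}, Theoret. Comput. Sci. \textbf{411} (2010), 4017--4022.

\bibitem{Al}
N.~Alon, \emph{The number of polytopes, configurations and real matroids}, Mathematika \textbf{33} (1986), 62--71.

\bibitem{BMS}
J.~Balogh, R.~Morris, and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BS}
J.~Balogh and J.~Solymosi, \emph{On the number of points in general position in the plane}, Discrete Anal. (2018), Paper No.~16.

\bibitem{BGP}
L.~W. Berman, G.~G\'evay, and T.~Pisanski, \emph{Connected geometric $(n_k)$ configurations exist for almost all $n$}, Art Discrete Appl. Math. \textbf{4} (2021), \#P3.14.

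\bibitem{BP}
J.~Bokowski and V.~Pilaud, \emph{Enumerating topological $(n_k)$-configurations}, Comput. Geom. \textbf{47} (2014), 175--186.

\bibitem{Cu}
M.~Cuntz, \emph{$(22_4)$ and $(26_4)$ configurations of lines}, Ars Math. Contemp. \textbf{14} (2018), 157--163.

\bibitem{GP}
J.~E. Goodman and R.~Pollack, \emph{Upper bounds for configurations and polytopes in $\RR^d$}, Discrete Comput. Geom. \textbf{1} (1986), 219--227.

\bibitem{Gr}
B.~Gr\"unbaum, \emph{Configurations of points and lines}, Graduate Studies in Mathematics, vol.~103, Amer. Math. Soc., 2009.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{Lu}
W.~Lu, \emph{Symmetric, rational and infinitely many $(23_4)$ configurations, and the end of the existence problem for geometric $(n_4)$ configurations}, arXiv:2610.14099 (2026).

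\bibitem{PS}
N.~Pippenger and J.~Spencer, \emph{Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser. A \textbf{51} (1989), 24--42.

\bibitem{RBG}
L.~R\'onyai, L.~Babai, and M.~K. Ganapathy, \emph{On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. \textbf{14} (2001), 717--735.

\bibitem{SaT}
D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\bibitem{SzT}
E.~Szemer\'edi and W.~T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem{To}
C.~D. T\'oth, \emph{The Szemer\'edi--Trotter theorem in the complex plane}, Combinatorica \textbf{35} (2015), 95--126.

\bibitem{Za}
J.~Zahl, \emph{A Szemer\'edi--Trotter type theorem in $\RR^4$}, Discrete Comput. Geom. \textbf{54} (2015), 513--572.

\end{thebibliography}
\end{document}
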